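\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\Spec{\operatorname{Spec}}
\newcommand\Res{\operatorname{Res}}
\newcommand\iso{\xrightarrow{\ \sim\ }}
\newcommand\rra{\rightrightarrows}
\newcommand\Oc{{\mathcal O}}
\newcommand\F{{\mathcal F}}
\newcommand\Gc{{\mathcal G}}
\newcommand\Dc{{\mathcal D}}
\newcommand\Lc{{\mathcal L}}
\newcommand\Xc{{\mathscr X}}
\newcommand\Yc{{\mathscr Y}}
\newcommand\Zc{{\mathscr Z}}
\newcommand\Sc{{\mathscr S}}
\newcommand\Tc{{\mathscr T}}
\newcommand\Uc{{\mathscr U}}
\newcommand\Nc{{\mathscr N}}
\newcommand\Pc{{\mathscr P}}
\newcommand\Rc{{\mathscr R}}
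\newcommand\Wc{{\mathscr W}}
\newcommand\Mf{{\mathfrak M}}
\newcommand\nf{{\mathfrak n}}
\newcommand\Tlog{\Theta^{\log}}

\begin{document}

\title[Supermoduli with Ramond punctures]{A short construction of the supermoduli\\ of SUSY curves with Ramond punctures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show by an elementary argument that SUSY curves with a level structure and with numbered and oriented Ramond punctures have a fine moduli superscheme. The supermoduli studied by Bruzzo and Hern\'andez Ruip\'erez is its quotient by a finite group. This proves their main theorem with one correction, which we show to be necessary: the quotient is a smooth separated Deligne-Mumford superstack, and its sheaf of isomorphism classes is not an algebraic superspace.
\end{abstract}

\maketitle

\section{Introduction}

The worldsheet of a superstring is a supersymmetric (SUSY) curve, and scattering amplitudes are integrals over the moduli of such curves. External states enter through punctures of two kinds. A Neveu-Schwarz (NS) puncture is a marked point, whereas a Ramond (or Ramond-Ramond, RR) puncture is a divisor along which the superconformal structure degenerates \cite{Wit}. Ramond punctures therefore give rise to a moduli problem of their own.

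For curves without punctures, LeBrun and Rothstein \cite{LR} built the supermoduli as an analytic superorbifold. Their method was taken up algebraically in \cite{DHS}, and Codogni and Viviani \cite{CV} constructed an analytic Deligne-Mumford superstack. Bruzzo and Hern\'andez Ruip\'erez \cite{BHR} adapted the arguments of \cite{LR,DHS} to curves with Ramond punctures (RR-SUSY curves), and genus zero was treated in \cite{OV}. Felder, Kazhdan and Polishchuk \cite{FKP}, and independently Moosavian and Zhou \cite{MZ}, proved that stable SUSY curves with punctures form a smooth proper Deligne-Mumford superstack. The proof in \cite{FKP} develops deformation theory in \'etale local superconformal coordinates, represents the isomorphism functors by means of Hilbert superschemes, and builds an \'etale atlas from the moduli of spin curves. More recently Ott has deduced the algebraicity of supermoduli from a super version of Artin's criteria \cite{Ott1}, and has written the unpunctured superstack as a quotient by a projective linear supergroup \cite{Ott2}.

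This paper is concerned with the main theorem of \cite{BHR}.\footnote{Theorem 4.16. We quote the numbering of the arXiv version dated 31 May 2020.} Consider RR-SUSY curves of genus $g\ge2$ with $\nf>0$ Ramond punctures and a level $n\ge 3$ structure, and let $\F$ be the \'etale sheaf associated with their isomorphism classes. The theorem asserts that $\F$ is a separated algebraic superspace of dimension $(3g-3+\nf,\,2g-2+\nf/2)$, whose underlying space is the moduli scheme $M$ of RR-spin curves.

\emph{As stated, this is not true.} The automorphism $\theta\mapsto-\theta$ of a curve identifies each odd first order deformation with its opposite, so the odd tangent ``space'' of $\F$ is a vector space modulo $\pm1$. Proposition \ref{p:not} gives the details. The mechanism is known: it is the reason why the coarse moduli space of unpunctured SUSY curves is an ordinary space \cite[Theorem B]{CV}.

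What is true is the statement with an \'etale groupoid in place of the \'etale equivalence relation, and we prove it in a stronger form (Theorem \ref{t:main}). There is a smooth separated \emph{superscheme} $\Nc$ of the above dimension, acted on by a \emph{finite group} $G$, such that $\F$ is the quotient sheaf $\Nc/G$ and the moduli superstack is $[\Nc/G]$. On ordinary schemes $\F$ is represented by $M$. The proof works in any characteristic not dividing $2n$. Like \cite{BHR}, and unlike \cite{FKP,MZ}, we only consider smooth curves.

The simplification comes from using the punctures in three ways.
\begin{enumerate}
\item A choice of sign at a puncture kills the automorphism $\theta\mapsto-\theta$. The local moduli then glue in the Zariski topology. No isomorphism functor has to be represented, so we need no projective embeddings of supercurves, Hilbert superschemes or algebraicity criteria.
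\item There are at least two punctures, and their complements cover the curve by two affine open sets. The local universal curve is then given by one explicit transition function, with no cocycle condition. Its universal property reduces to one linear equation, and only the cohomology of line bundles on ordinary curves is used.
\item The superconformal structure is nondegenerate in the tangent sheaf logarithmic along the punctures. One bracket computation then replaces the existence theorem for superconformal coordinates.
\end{enumerate}

Several ingredients are borrowed. The signs and the group $G$ are due to Witten, who calls them orientations and uses them to define odd periods \cite{Wit2}. We use the formulation by residues found in \cite{DO}; see also \cite[\S8.6]{FKP}. The induction on the powers of the odd ideal goes back to \cite{LR}. Producing odd moduli by regluing a split curve is familiar in string theory, see \cite{Wit} and \cite[\S4.3]{WY}, and logarithmic SUSY curves appear in \cite{Wak}. The results of Section \ref{s:curves} are known in substance \cite{Wit,BHR,FKP}. Our proof of Lemma \ref{l:lift} is the infinitesimal form of Gray's stability argument for contact structures \cite{Gray}.

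Section \ref{s:super} fixes the conventions, and Section \ref{s:curves} contains the local geometry of RR-SUSY curves. In Section \ref{s:moduli} we construct the supermoduli and explain why it is not an algebraic superspace. NS punctures are added in Section \ref{s:NS}. No result of \cite{BHR}, and no earlier existence theorem for supermoduli, is used.

\section{Conventions on superschemes}\label{s:super}

We fix integers $g\ge2$, $n\ge3$, $\nf>0$ and an algebraically closed field $k$ in which $2n$ is invertible. A superscheme is locally the spectrum of a finitely generated supercommutative $k$-algebra $A=A_0\oplus A_1$. The ideal $J\subset A$ generated by $A_1$ is nilpotent. Dividing by it gives the underlying scheme, which we denote by the corresponding roman letter, as in $S\subset\Sc$.

We use the following general facts, together with Galois descent for affine morphisms and quasi-coherent sheaves (see \cite[Appendix A]{BHP}, \cite[\S1.2]{KV}, and \cite{BHR2} for the language of superstacks).
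\begin{itemize}
\item Smooth morphisms are flat and have the infinitesimal lifting property, and for \'etale morphisms the lifting is unique. Restriction to $S$ is an equivalence between \'etale $\Sc$-superschemes and \'etale $S$-schemes.
\item Let $\Xc\to\Sc$ be smooth of relative dimension $(1,1)$. Near any closed point there are an even function $z$ and an odd function $\theta$ whose differentials are a basis of the cotangent space of the fibre. Any such \emph{coordinates} define an \'etale morphism from a neighbourhood of the point to $\mathbb A^{1|1}_\Sc$.
\item A morphism is affine, finite, separated or proper if and only if the underlying morphism of schemes is.
\end{itemize}
In \cite{BHR} all superschemes are locally split. Smooth morphisms preserve this property, so our results hold equally in that smaller category.

\section{Local geometry of RR-SUSY curves}\label{s:curves}

\begin{defin}
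An RR-SUSY curve over $\Sc$ is a triple $(\Xc,\Zc,\Dc)$, where
\begin{enumerate}
\item $\Xc\to\Sc$ is smooth and proper of relative dimension $(1,1)$, and $X\to S$ is a family of connected curves of genus $g$, equipped with a level $n$ structure;
\item $\Zc\subset\Xc$ is a relative effective Cartier divisor such that $Z\to S$ is \'etale of degree $\nf$;
\item $\Dc$ is a subbundle of rank $(0,1)$ of the tangent sheaf $\Theta_{\Xc/\Sc}$, and the bracket induces an isomorphism $\Dc^{\otimes2}\iso(\Theta_{\Xc/\Sc}/\Dc)(-\Zc)$.
\end{enumerate}
Isomorphisms are isomorphisms over $\Sc$ that preserve $\Zc$, $\Dc$ and the level structure.
\end{defin}

\subsection{Logarithmic vector fields}
Let $\Tlog\subset\Theta_{\Xc/\Sc}$ be the sheaf of vector fields that preserve the ideal of $\Zc$. Let $\Gc\subset\Tlog$ be the subsheaf of those $v$ for which $[v,\Dc]\subset\Dc$.

\begin{lemma}\label{l:log}
If $D$ is an odd local generator of $\Dc$, then $D^2,D$ is a local basis of $\Tlog$.
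\end{lemma}

\begin{proof}
Off $Z$ this is the definition, since $[D,D]=2D^2$. Near a point of $Z$, an equation $z$ of $\Zc$ is part of a coordinate system $(z,\theta)$, because $Z\to S$ is \'etale. Then $\partial_z,D$ is a basis of $\Theta_{\Xc/\Sc}$, and $D^2=uz\partial_z+aD$ with $u$ an even unit and $a$ odd. Modulo $\Dc+z\Theta_{\Xc/\Sc}$, which contains $D^2$, we have
\[
0=[D,D^2]\equiv uD(z)\,\partial_z .
\]
Hence $z$ divides $D(z)$. So $z\partial_z,D$ is a basis of $\Tlog$, and therefore so is $D^2,D$.
\end{proof}

For a homogeneous section $v=hD^2+bD$ of $\Tlog$, the Leibniz rule gives
\begin{equation}\label{e:bracket}
[D,v]=\bigl(D(h)-2(-1)^{|h|}b\bigr)D^2+D(b)\,D .
\end{equation}
Thus $v\in\Gc$ if and only if $b=\frac12(-1)^{|h|}D(h)$. It follows that
\begin{equation}\label{e:split}
\Tlog=\Gc\oplus\Dc
\end{equation}
as sheaves of $\Oc_\Sc$-modules. In particular $\Gc$ is $\Oc_\Sc$-linearly isomorphic to the line bundle $\Tlog/\Dc$, so it is flat over $\Sc$ and compatible with base change.

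\subsection{Lifting of isomorphisms}
If $v$ is an even derivation with values in a square-zero ideal on which it vanishes, we write $1+v$ for the automorphism that acts on functions by $a\mapsto a+v(a)$.

\begin{lemma}\label{l:lift}
Let $\Xc$, $\Xc'$ be RR-SUSY curves over $\Spec A$, let $I\subset J$ be a homogeneous ideal with $I^2=0$, and let $V\subset X$ be open.
\begin{enumerate}
\item The automorphisms of $(\Xc,\Zc,\Dc)|_V$ that reduce to the identity modulo $I$ are the $1+v$ with $v\in\Gamma(V,I\otimes_A\Gc)_0$. Composition corresponds to addition.
\item If $V$ is affine, every isomorphism $\bar\phi$ between the reductions of $\Xc$ and $\Xc'$ modulo $I$ lifts over $V$ to an isomorphism carrying $(\Zc,\Dc)$ to $(\Zc',\Dc')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The automorphisms of $(\Xc,\Zc)|_V$ that are trivial modulo $I$ are the $1+v$ with $v$ an even section of $\Tlog$ that vanishes modulo $I$. By Lemma \ref{l:log} for the curve over $A/I$, this means $v\in I\Tlog$. Since
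\begin{equation}\label{e:conj}
(1-v)D(1+v)=D+[D,v],
\end{equation}
the automorphism preserves $\Dc$ exactly when $v\in\Gc$. Finally $\Gc\cap I\Tlog=I\Gc=I\otimes_A\Gc$, by \eqref{e:split} and flatness.

(2) We first lift $\bar\phi$ near a closed point. Take coordinates $(z,\theta)$ on $\Xc$, transport them by $\bar\phi$, and lift the result to coordinates $(z',\theta')$ on $\Xc'$. If the point lies on $Z$, choose $z$ and $z'$ to be equations of $\Zc$ and $\Zc'$. Both curves are now locally \'etale over $\mathbb A^{1|1}_A$, so $\bar\phi$ lifts to an isomorphism that matches the coordinates. We may thus assume that $(\Xc',\Zc')=(\Xc,\Zc)$ and that $\bar\phi$ is the identity.

By Lemma \ref{l:log}, $\Dc'$ lies in $\Tlog$. It is therefore generated by $D+cD^2$ for an odd function $c\in I\Oc_\Xc$. For $v=-\frac12cD$, equation \eqref{e:bracket} gives
\[
D+[D,v]=\bigl(1-\tfrac12D(c)\bigr)(D+cD^2).
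\]
By \eqref{e:conj}, $1+v$ carries $\Dc$ to $\Dc'$.

So lifts exist locally, and by (1) they form a torsor under $(I\otimes_A\Gc)_0$. As a sheaf of groups, this is the even part of the coherent sheaf $I\otimes_A(\Tlog/\Dc)$. The torsor is therefore trivial on the affine open set $V$.
\end{proof}

\subsection{Curves over ordinary schemes}
An \emph{RR-spin curve} over a scheme $S$ consists of a smooth proper curve $X\to S$ of genus $g$ with a level $n$ structure, a divisor $Z$ \'etale of degree $\nf$ over $S$, a line bundle $\Lc$ and an isomorphism $\Lc^{2}\simeq\kappa(Z)$. Here $\kappa=\Omega_{X/S}$.

\begin{prop}\label{p:spin}
Over an ordinary scheme $S$, the groupoids of RR-SUSY curves and of RR-spin curves are equivalent, compatibly with base change, with $\Oc_\Xc=\Oc_X\oplus\Lc$. Restriction of derivations to $\Oc_X\subset\Oc_\Xc$ gives isomorphisms
\begin{equation}\label{e:G}
\Gc_0\simeq\Theta_{X/S}(-Z),\qquad \Gc_1\simeq\Theta_{X/S}(-Z)\otimes\Lc\simeq\Lc^{-1}.
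\end{equation}
\end{prop}

\begin{proof}
Local coordinates show that the even part of $\Oc_\Xc$ is $\Oc_X$ and that the odd part is a line bundle $\Lc$ with zero multiplication. The divisor $\Zc$ has even equations, so it is the pullback of $Z$.

An odd vector field is a pair formed by a linear map $\Lc\to\Oc_X$ and a derivation $\Oc_X\to\Lc$. A subbundle $\Dc$ of rank $(0,1)$ is therefore generated by the graph of a unique linear map $\Lc^{-1}\to\Theta_{X/S}\otimes\Lc$, which is the same as a map $\sigma\colon\Lc^{-2}\to\Theta_{X/S}$. Let $\theta$ generate $\Lc$, put $\delta=\sigma(\theta^{-2})$, and extend $\delta$ by $\delta(\theta)=0$. Then $\Dc$ is generated by $D=\partial_\theta+\theta\delta$, and $D^2=\delta$. The condition on the bracket thus says that $\sigma$ is an isomorphism onto $\Theta_{X/S}(-Z)$. All this is functorial, which proves the equivalence.

For $a\in\Oc_X$, the sections of $\Gc$ with $h=a$ and $h=2a\theta$ are $a\delta+\frac12\delta(a)\theta\partial_\theta$ and $a(\theta\delta-\partial_\theta)$. They restrict to $a\delta$ and $a\theta\delta$, which gives \eqref{e:G}.
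\end{proof}

In particular $\deg\Lc=g-1+\nf/2$. There are no curves when $\nf$ is odd, so from now on $\nf$ is even, and hence $\nf\ge2$.

\section{The supermoduli of RR-SUSY curves}\label{s:moduli}

Let $\Mf$ be the fibred category of RR-SUSY curves, and let $\F$ be the \'etale sheaf associated with its presheaf of isomorphism classes. Put
\[
d=3g-3+\nf,\qquad r=2g-2+\nf/2 .
\]
We proceed in three steps: we rigidify the bosonic problem, we write down a universal curve over each small open set of the bosonic moduli, and we glue.

\subsection{Orientations and the bosonic moduli}

\begin{defin}
An orientation of an RR-spin curve over $S$ is a decomposition $Z=p_1+\dots+p_\nf$ into sections, together with elements $e_i\in\Gamma(S,p_i^*\Lc)$ such that $\Res_{p_i}(e_i^2)=1$. An orientation of an RR-SUSY curve over $\Sc$ is an orientation of the RR-spin curve obtained by restriction to $S$.
\end{defin}

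The group $G=\{\pm1\}^\nf\rtimes\Sigma_\nf$ acts on orientations by changing the signs of the $e_i$ and renumbering the punctures. We write $-1$ for its central element $(-1,\dots,-1)$. The orientations of the pullbacks of a given RR-spin curve are represented by an \'etale $G$-torsor $P\to S$. For an RR-SUSY curve they are represented by the unique lift $\Pc\to\Sc$ of this torsor.

We recall some classical facts \cite{DM,OS}. Curves of genus $g$ with a level $n$ structure have no nontrivial automorphisms. With $\nf$ distinct ordered points added, they have a smooth quasi-projective fine moduli scheme $B$ of dimension $d$. The Kodaira-Spencer map $\Theta_B\to R^1\pi_*\Theta_{X/B}(-Z)$ of its universal curve $\pi\colon X\to B$ is an isomorphism.

Squaring on the relative Picard scheme of a curve is finite \'etale. So the classes whose square is $[\kappa(Z)]$ form a finite \'etale covering $M$ of $B/\Sigma_\nf$. This is the bosonic moduli scheme of \cite{BHR}. We put $M'=M\times_{B/\Sigma_\nf}B$.

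\begin{prop}\label{p:bos}
Oriented RR-spin curves have no nontrivial automorphisms. They have a fine moduli scheme $N$, which carries a universal curve and is finite \'etale over $B$. The element $-1$ acts trivially on $N$, and $N\to M$ is a torsor under $G/\{\pm1\}$.
\end{prop}

\begin{proof}
The Picard scheme of a curve with a section $p_1$ represents line bundles trivialized along $p_1$, and such objects have no nontrivial automorphisms \cite[\S8.1]{BLR}. The residue trivializes $\kappa(Z)$ along $p_1$. So $M'$ classifies pointed curves with a line bundle $\Lc$, a trivialization $e_1$ of $p_1^*\Lc$, and a (necessarily unique) isomorphism $\Lc^2\simeq\kappa(Z)$ such that $\Res_{p_1}(e_1^2)=1$. The choice of each further $e_i$ is an \'etale double covering. This gives $N\to M'$, of degree $2^{\nf-1}$.

Multiplication by $-1$ on $\Lc$ changes all the signs, so $-1$ acts trivially on $N$. The finite \'etale morphism $N\to M$ is $G$-invariant and has degree $2^{\nf-1}\nf!=|G|/2$, and $G$ is transitive on its geometric fibres. Hence it is a torsor under $G/\{\pm1\}$.
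\end{proof}

\subsection{The local supermoduli}\label{ss:local}
The line bundles in \eqref{e:G} have negative degree on the fibres. Their direct images therefore vanish, and their first higher direct images are locally free, of ranks $d$ and $r$ by Riemann-Roch.

Let $U=\Spec R\subset N$ be open, let $(Y,Z,\Lc)$ be the universal RR-spin curve over $U$, and let $\Yc_U$ be the corresponding RR-SUSY curve. In this subsection $\Gc$ is the sheaf attached to $\Yc_U$. We take $U$ so small that $\Theta_U$ and $H^1(Y,\Gc_1)$ are free. The divisors $p_1$ and $p_2$ are relatively ample and disjoint, so
\[
Y^1=Y-p_1,\qquad Y^2=Y-p_2,\qquad Y^{12}=Y^1\cap Y^2
\]
are affine and $Y=Y^1\cup Y^2$.

Choose $v_1,\dots,v_r\in\Gc_1(Y^{12})$ whose \v Cech classes are a basis of $H^1(Y,\Gc_1)$. Take odd variables $\xi_1,\dots,\xi_r$ and set
\begin{equation}\label{e:glue}
\Uc=\Spec R[\xi_1,\dots,\xi_r],\qquad \gamma=(1+\xi_1v_1)\cdots(1+\xi_rv_r).
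\end{equation}
Glue the superschemes $\Yc^j=\Yc_U|_{Y^j}\times_U\Uc$, $j=1,2$, along $Y^{12}$, identifying a function $a$ on $\Yc^1$ with the function $\gamma(a)$ on $\Yc^2$. Each factor of $\gamma$ preserves $\Zc$ and $\Dc$, by Lemma \ref{l:lift}(1) with $I=(\xi_i)$. We obtain an RR-SUSY curve $\Yc\to\Uc$. It restricts to $\Yc_U$ over $U$, and so it is oriented.

Let $w_1,\dots,w_d$ be a basis of $\Theta_U$, and put $w_{d+i}=\partial/\partial\xi_i$. Together these form a basis of $\Theta_\Uc$.

\begin{lemma}\label{l:ks}
Each $w_\alpha$ lifts to vector fields $w^j_\alpha$ on $\Yc^j$, $j=1,2$, of the same parity and preserving $\Zc$ and $\Dc$, such that the restrictions $c_\alpha\in\Gc(Y^{12})$ of $w_\alpha^2-w_\alpha^1$ to $\xi=0$ satisfy
\begin{equation}\label{e:sum}
\Gc(Y^{12})=\Gc(Y^1)\oplus\Gc(Y^2)\oplus\bigoplus_{\alpha=1}^{d+r}R\,c_\alpha ,
\end{equation}
the last summand being free on the $c_\alpha$.
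\end{lemma}

\begin{proof}
For $\alpha=d+i$ take $\partial/\partial\xi_i$ on each of the two products. In the first chart their difference is $\gamma^{-1}\partial_{\xi_i}\gamma-\partial_{\xi_i}$, so $c_{d+i}=v_i$.

For $\alpha\le d$, lift $w_\alpha$ to a vector field $w$ on the affine scheme $Y^j$, tangent to $Z$. It acts on $\Lc^2=\kappa(Z)$ by the Lie derivative, and hence on $\Lc$: if $w(\theta^2)=\lambda\theta^2$, then $w(\theta)=\frac12\lambda\theta$. Setting $w(\xi_i)=0$ gives a vector field $w_\alpha^j$ on $\Yc^j$. In the notation of Proposition \ref{p:spin} we have $[w,\delta]=-\lambda\delta$ on $\Oc_Y$, so that $[w^j_\alpha,D]=-\frac12\lambda D$ and $\Dc$ is preserved. Since $\gamma=1$ at $\xi=0$, the isomorphism \eqref{e:G} takes $c_\alpha$ to the classical Kodaira-Spencer cocycle of $w_\alpha$. As $U\to B$ is \'etale, the classes of $c_1,\dots,c_d$ are a basis of $H^1(Y,\Gc_0)$.

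Thus the classes of all the $c_\alpha$ are a basis of $H^1(Y,\Gc)$. Since $H^0(Y,\Gc)=0$, the \v Cech sequence
\[
0\to\Gc(Y^1)\oplus\Gc(Y^2)\to\Gc(Y^{12})\to H^1(Y,\Gc)\to0
\]
is exact, and \eqref{e:sum} follows.
\end{proof}

\begin{thm}\label{t:local}
Let $\Xc\to\Sc$ be an oriented RR-SUSY curve whose classifying morphism $S\to N$ factors through $U$. There is exactly one pair $(f,\phi)$ formed by a morphism $f\colon\Sc\to\Uc$ and an isomorphism of oriented curves $\phi\colon\Xc\iso f^*\Yc$.
\end{thm}

\begin{proof}
By uniqueness the statement is local on $\Sc$, so let $\Sc=\Spec A$ with $J^{m+1}=0$. We use induction on $m$. The case $m=0$ is given by Propositions \ref{p:spin} and \ref{p:bos}.

For $m\ge1$ put $I=J^m$, so that $IJ=I^2=0$. By induction there is a unique pair $(\bar f,\bar\phi)$ over $A/I$, and we must show that it has exactly one lift. Orientations and level structures live over $S$, so they impose no condition on the lift.

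Let $X^1$, $X^2$, $X^{12}$ be the preimages in $X$ of $Y^1$, $Y^2$, $Y^{12}$. They are affine. Since $\Uc$ is smooth, $\bar f$ has a lift $f$. By Lemma \ref{l:lift}(2), $\bar\phi$ has lifts $\phi_j\colon\Xc|_{X^j}\iso f^*\Yc^j$. Since $I$ is a module over $A/J$, Lemma \ref{l:lift}(1) identifies the automorphisms of $f^*\Yc|_{X^\bullet}$ that are trivial modulo $I$ with $(I\otimes_R\Gc(Y^\bullet))_0$, for $\bullet=1,2,12$. In particular
\[
\phi_2\phi_1^{-1}=1+c,\qquad c\in(I\otimes_R\Gc(Y^{12}))_0 .
\]

We now describe all the other choices. Two lifts of $\bar f$ differ by an even derivation with values in $I$. So the lifts are the morphisms $f_\epsilon$ given on functions by
\[
f_\epsilon^\sharp=f^\sharp+\sum_\alpha\epsilon_\alpha\,f^\sharp\circ w_\alpha ,
\]
for unique elements $\epsilon_\alpha\in I$ of the same parity as $w_\alpha$. The automorphism $1+\sum\epsilon_\alpha w_\alpha$ of $\Sc\times\Uc$ carries the graph of $f$ to the graph of $f_\epsilon$. It is covered by the automorphism $1+\sum\epsilon_\alpha w_\alpha^j$ of $\Sc\times\Yc^j$, which preserves $\Zc$ and $\Dc$. Restricting to the graphs, we get isomorphisms $\psi_j\colon f^*\Yc^j\iso f_\epsilon^*\Yc^j$ that are the identity modulo $I$. Since $f^\sharp(\xi_i)\in J$ and $IJ=0$, over $X^{12}$ we have
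\[
\psi_1^{-1}\psi_2=1+\sum_\alpha\epsilon_\alpha c_\alpha .
\]
The lifts of $\bar\phi$ to isomorphisms $\Xc|_{X^j}\iso f_\epsilon^*\Yc^j$ are the $\psi_j\circ(1+u_j)\circ\phi_j$, for unique $u_j\in(I\otimes_R\Gc(Y^j))_0$. The lifts for $j=1$ and $j=2$ agree over $X^{12}$ if and only if
\[
c=u_1-u_2-\sum_\alpha\epsilon_\alpha c_\alpha .
\]
By \eqref{e:sum}, tensored over $R$ with $I$, this equation has exactly one solution $(u_1,u_2,\epsilon)$.
\end{proof}

\begin{remark}
The $\xi_i$ may be regarded as the dual basis of a basis of $H^1(Y,\Lc^{-1})$. By Serre duality $\Uc=(U,\bigwedge\pi_*(\Lc\otimes\kappa))$, which is the local model proposed in \cite[Definition 4.12]{BHR}.
\end{remark}

\subsection{The global supermoduli and the universal curve}

\begin{thm}\label{t:main}\leavevmode
\begin{enumerate}
\item Oriented RR-SUSY curves have no nontrivial automorphisms, and have a fine moduli superscheme $\Nc$ with a universal curve $\Xc_\Nc\to\Nc$. The superscheme $\Nc$ is smooth, separated and of finite type, its underlying scheme is $N$, and
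\[
\dim\Nc=(3g-3+\nf,\ 2g-2+\nf/2).
\]
\item The sheaf $\F$ is the categorical quotient, in \'etale sheaves, of the finite \'etale groupoid $G\times\Nc\rra\Nc$. Its restriction to ordinary schemes is represented by $M$.
\item There is an equivalence $\Mf\simeq[\Nc/G]$. In particular $\Mf$ is a smooth separated Deligne-Mumford superstack of the above dimension, with universal curve $[\Xc_\Nc/G]$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Cover $N$ by open sets $U_i$ as in Subsection \ref{ss:local}. By Theorem \ref{t:local}, the restrictions of $\Uc_i$ and $\Uc_j$ to $U_i\cap U_j$, with their curves, have the same universal property. So they are uniquely isomorphic, and uniqueness gives the cocycle condition. They glue to an oriented curve $\Xc_\Nc\to\Nc$. By the same theorem, every oriented curve is a pullback of this one, by a unique morphism and a unique isomorphism. Smoothness and the dimension are read off from \eqref{e:glue}. Finally, $\Nc$ is separated and of finite type because $N$ is.

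(2) Change of orientation defines an action of $G$ on $\Nc$. Every RR-SUSY curve acquires an orientation on the \'etale covering $\Pc\to\Sc$, and any two orientations differ locally by an element of $G$. Hence $\F=\Nc/G$. An \'etale covering of an ordinary scheme is an ordinary scheme, so the restriction of $\F$ to ordinary schemes is the quotient sheaf $N/G$. This is $M$, by Proposition \ref{p:bos}.

(3) An RR-SUSY curve over $\Sc$ gives the $G$-torsor $\Pc\to\Sc$ and, by (1), an equivariant morphism $\Pc\to\Nc$. This is an object of $[\Nc/G](\Sc)$.

Conversely, the action of $G$ lifts to $\Xc_\Nc$, because isomorphisms of oriented curves are unique. An equivariant morphism from a torsor $\Pc$ to $\Nc$ therefore gives a $G$-equivariant RR-SUSY curve over $\Pc$. Over an affine open subset of $\Sc$ its underlying scheme is quasi-projective, and so is covered by $G$-stable affine open sets. By Galois descent the curve descends to $\Sc$, along with $\Zc$, $\Dc$ and the level structure. Isomorphisms descend as well, and the two constructions are quasi-inverse.

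The atlas $\Nc\to[\Nc/G]$ is finite \'etale. The morphism $G\times\Nc\to\Nc\times\Nc$ is finite, since $\Nc$ is separated. This gives the remaining assertions.
\end{proof}

\subsection{The parity automorphism}
It remains to show that the groupoid in Theorem \ref{t:main}(2) cannot be replaced by an \'etale equivalence relation. Let $\Gamma_\Sc$ be the automorphism of a superscheme $\Sc$ that acts as $1$ on even functions and as $-1$ on odd ones. These automorphisms commute with all morphisms and preserve graded subsheaves. For an RR-SUSY curve $\Xc\to\Sc$, the automorphism $\Gamma_\Xc$ therefore induces an isomorphism
\begin{equation}\label{e:parity}
\Xc\simeq\Gamma_\Sc^*\Xc
\end{equation}
of RR-SUSY curves over $\Sc$. Over $S$ it is the identity on $X$ and $-1$ on $\Lc$. So it respects the level structure and reverses all orientations. In other words, $-1\in G$ acts on $\Nc$ as $\Gamma_\Nc$.

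\begin{prop}\label{p:not}
The sheaf $\F$ is not an algebraic superspace.
\end{prop}

\begin{proof}
Let $\Tc=\Spec k[\eta]$ with $\eta$ odd, and call a $\Tc$-point constant if it is pulled back from $\Spec k$. Every \'etale covering of $\Tc$ has a section, so sheafification does not change $\Tc$-points. By \eqref{e:parity}, every element of $\F(\Tc)=\Nc(\Tc)/G$ is fixed by $\Gamma_\Tc$. Not all of them are constant: since $r>0$, we can take a closed point of a chart $\Uc$ and send $\xi_1$ to $\eta$ and the other $\xi_i$ to $0$.

Suppose that $\F$ is the quotient of an \'etale equivalence relation $(s,t)\colon\Rc\hookrightarrow\Wc\times\Wc$, so that $\F(\Tc)=\Wc(\Tc)/\Rc(\Tc)$. Let $x\in\Wc(\Tc)$. Its class is fixed by $\Gamma_\Tc$, so both $(x,x)$ and $(x,x\circ\Gamma_\Tc)$ lie in $\Rc(\Tc)$. These two points agree on $\Spec k$ and have the same image under the \'etale morphism $s$, so they are equal. Hence $x=x\circ\Gamma_\Tc$, which means that $x$ is constant. Then every element of $\F(\Tc)$ is constant, a contradiction.
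\end{proof}

\begin{remark}
The step of \cite{BHR} that fails is Lemma 4.15, according to which $\Uc\to\F\times_MU$ is an isomorphism. By \eqref{e:parity}, the identity of $\Uc$ and $\Gamma_\Uc$ have the same image. Morphisms to $\Uc$ classify extensions of a curve over $S$ up to isomorphisms that are the identity over $S$, whereas $\F$ also allows those that restrict to $-1$ on $\Lc$.
\end{remark}

\begin{remark}
If the punctures are numbered, parity is the only obstruction. Keeping only $e_1$ in the definition of an orientation, the same proof gives a smooth separated superscheme $\mathscr M'$ whose underlying scheme is exactly $M'$. The superstack of curves with numbered punctures is $[\mathscr M'/\{1,\Gamma\}]$.
\end{remark}

\section{RR-SUSY curves with NS punctures}\label{s:NS}

An NS puncture on $\Xc\to\Sc$ is a section. Since $\Xc_\Nc\to\Nc$ is a genuine universal curve, such punctures require no further construction.

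\begin{corol}
Oriented RR-SUSY curves with $m$ ordered NS punctures are represented by the $m$-fold fibre power $\Xc_\Nc^m$ of $\Xc_\Nc$ over $\Nc$. This is a smooth separated superscheme of dimension
\[
(3g-3+\nf+m,\ 2g-2+\nf/2+m).
\]
Without orientations, the moduli superstack is $[\Xc_\Nc^m/G]$ and the sheaf of isomorphism classes is $\Xc^m_\Nc/G$. The condition that the NS punctures be disjoint from one another and from $\Zc$ defines a $G$-stable open subset.
\end{corol}

\begin{proof}
A section of the pullback of $\Xc_\Nc$ by $\Sc\to\Nc$ is a lift of that morphism to $\Xc_\Nc$, and $\Xc_\Nc\to\Nc$ is smooth and proper of relative dimension $(1,1)$. The quotients are obtained as in Theorem \ref{t:main}. The open subset is the complement of the diagonals and of the preimages of $\Zc$.
\end{proof}

\end{document}
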